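\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Rat}{\mathrm{Rat}}

\begin{document}
\title{A generic rational map of degree $n$ is determined by the multipliers of $2n-1$ periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

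\begin{abstract}
The multipliers of any $2n-2$ distinct periodic orbits, at most $n$ of which are fixed points, are known to be local coordinates at a generic point of the moduli space of degree $n$ rational maps. We show that one further multiplier gives a global statement. If $2n-1$ distinct periodic orbits include at least one and at most $n$ fixed points, then, whatever the other periods are, their multipliers determine a generic map up to conjugacy. For $n\ge3$ the number $2n-1$ is optimal: the multipliers of any $2n-2$ orbits of a generic map are shared by at least $2^{n-2}$ conjugacy classes.
\end{abstract}

\section{Introduction}

For $n\ge2$, write $\Rat_n$ for the space of rational maps of degree $n$, and $M_n$ for its quotient by M\"obius conjugation. The variety $M_n$ has dimension $2n-2$, and multipliers of periodic orbits are natural candidates for coordinates on it. Milnor~\cite{Milnor_M2} showed that the fixed point multipliers identify $M_2$ with $\bbC^2$. In higher degrees one needs longer orbits. McMullen~\cite{McMullen} proved that, outside the flexible Latt\`es families, the multipliers of all orbits leave only finitely many possibilities for the conjugacy class. His theorem has been refined in two directions.

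The first direction is local. Gorbovickis~\cite{G15} proved that the multipliers of $2n-2$ distinct orbits are algebraically independent if at most $n$ of the orbits are fixed points and, for $n\ge 3$, an additional condition on the periods holds. He recently removed the additional condition~\cite{G26}. The bound on the number of fixed points is forced by the holomorphic index formula.

The second direction is global. Ji and Xie~\cite{JX} proved that the multipliers of all orbits determine a generic conjugacy class uniquely, and conjectured that periods $1$ and $2$ suffice. This was known for $n=3$ by work of Gotou~\cite{Gotou}, and was proved for all $n$ by Zhang~\cite{Zhang}, in every characteristic other than $2$. Zhang's theorem uses all $n+1+n(n-1)/2$ orbits of these two periods.

Here we prove a global theorem with the freedom in the choice of orbits that the local theorem has, and with the least possible number of orbits. Call a vector of periods $\bfm=(m_1,\dots,m_k)$ \emph{admissible} if some map of degree $n$ has $k$ distinct orbits of these periods, and at most $n$ of the $m_j$ equal $1$. Let $X_\bfm$ be the variety of conjugacy classes of maps with $k$ distinct, marked, non-multiple orbits of periods $m_1,\dots,m_k$. Their multipliers define a map
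$$
\Lambda_\bfm\colon X_\bfm\to\bbC^k .
$$

\begin{theorem}\label{main1}
Let $n\ge2$, and let $\bfm$ be an admissible vector of length $2n-1$ with at least one entry equal to $1$. Then $\Lambda_\bfm$ maps $X_\bfm$ birationally onto a hypersurface in $\bbC^{2n-1}$. In other words, the $2n-1$ multipliers determine a generic map, together with its marked orbits, up to conjugacy.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge3$, and let $\bfm$ be an admissible vector of length $2n-2$. Then the $2n-2$ multipliers are algebraically independent over $\bbC$, and a generic fiber of $\Lambda_\bfm$ contains at least $2^{n-2}$ pairwise non-conjugate maps.
\end{theorem}

The independence in Theorem~\ref{main2} is the result of~\cite{G26}; our proof of the bound on the fibers gives it again. Taken together, the two theorems say that for $n\ge 3$ none of the local coordinate systems of~\cite{G15,G26} is global, and that each becomes global after one more multiplier is added. One may add a fixed point or, if $n$ fixed points are already marked, any non-fixed orbit.

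\begin{remark}
For $n\ge3$, Theorem~\ref{main1} fails if all $n+1$ fixed points are marked: one multiplier is then redundant, and Theorem~\ref{main2} applies. We expect, on the other hand, that the theorem remains true when no fixed point is marked. We have not been able to prove this. Remark~\ref{sat_rem} describes the first obstacle.
\end{remark}

The case $m=2$ of the following corollary is the complex case of Zhang's theorem.

\begin{corollary}
For all $n\ge2$ and $m\ge2$, a generic element of $M_n$ is determined by the unordered list of its fixed point multipliers together with the unordered list of its multipliers of period $m$.
\end{corollary}
\begin{proof}
A generic map has at least $n-1$ orbits of period $m$, by~(\ref{count}) below. Mark $n-1$ of them and $n$ fixed points. Any map with the same two lists has a marking with the same multipliers, so Theorem~\ref{main1} applies.
\end{proof}

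For polynomials, Huguin~\cite{Huguin} proved that periods $1$ and $2$ define a morphism that is finite and birational onto its image.

\subsection{Outline of the proof}
Suppose that two generic maps $f$ and $g$ share the $2n-1$ marked multipliers. We show that they must share more and more multipliers. In Section~\ref{fix_sec} we make $2n-3$ of the marked orbits attracting and let the marked fixed point become parabolic. A theorem of Cui and Tan~\cite{CT} prevents both maps from degenerating, and a local involution then reveals the multiplier of another fixed point. In this way $f$ and $g$ share all fixed point multipliers, and it remains to compare the positions of their fixed points. When fixed points collide, a map breaks into a tree of maps of lower degree (Section~\ref{tree_sec}). Such trees give Theorem~\ref{main2} in Section~\ref{local_sec}. In Section~\ref{full_sec} they give $f=g$ whenever all multipliers of one period $m\ge2$ agree. Section~\ref{induct_sec} reduces the general case to that one by induction on the degree.

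Degenerations were used to study these questions in~\cite{G26,Huguin,Zhang}, and the normal form~(\ref{nf}) is also the starting point of~\cite{Zhang}. Our trees are simple instances of the rescaling limits of Kiwi~\cite{Kiwi} and the trees of spheres of Arfeux~\cite{Arfeux}. Lemma~\ref{crit_lemma} adapts Kiwi's idea of assigning critical points to rescaling limits.

\section{Generic maps with marked periodic orbits}\label{marked_sec}

We use two results of~\cite{G15}. First, $X_\bfm$ is irreducible whenever it is nonempty, also if all $n+1$ fixed points are marked \cite[Section~2]{G15}. Second, for $n=2$ the multipliers of any two distinct orbits are algebraically independent \cite[Theorem~1.1]{G15}.

All our varieties are defined over $\Qb$, so we may argue with generic points over $\Qb$. A map $f$ over an algebraically closed field of characteristic zero is \emph{generic} if its class lies in no proper subvariety of $M_n$ defined over $\Qb$. A generic map has no multiple orbits and no preperiodic critical points. Let $r_n(m)$ be its number of orbits of period $m$, let $\lambda_C$ be the multiplier of an orbit $C$, and let $\Omega_f$ be the algebraic closure of the field generated by the class of $f$. Irreducibility can be restated as follows.

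\begin{lemma}\label{transport}
Let $(f,C_1,\dots,C_k)$ and $(f',C_1',\dots,C_k')$ be generic marked maps with the same degree and the same vector of periods. Then some isomorphism $\Omega_f\to\Omega_{f'}$ takes the first to the second, up to conjugacy.
\end{lemma}

\begin{definition}
Let $f$ and $g$ be generic maps of degree $n$ over the same field. An orbit of $f$ is \emph{matched} if $g$ has an orbit with the same period and the same multiplier.
\end{definition}

\subsection{Indices of the fixed points}
Suppose that $f$ has distinct fixed points $a_0,\dots,a_n$ with multipliers $\lambda_0,\dots,\lambda_n$. The indices $\iota_i=1/(1-\lambda_i)$ have sum $1$ \cite[Section~12]{Milnor}, and the partial fraction expansion of $1/(z-f(z))$ gives
\begin{equation}\label{nf}
f(z)=z-\Big(\sum_{i=0}^n\frac{\iota_i}{z-a_i}\Big)^{-1},
\end{equation}
where a term with $a_i=\infty$ is omitted. Conversely, distinct points $a_i$ and nonzero numbers $\iota_i$ with sum $1$ define such a map of degree $n$. A map with labelled fixed points and given indices is therefore a point of the moduli space $M_{0,n+1}$ of configurations.

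From now on $\iota_0,\dots,\iota_{n-1}$ are algebraically independent, and $K$ is the algebraic closure of $\bbQ(\iota)$. For a nonempty proper subset $I\subset\{0,\dots,n\}$, the sum $\iota_I=\sum_{i\in I}\iota_i$ is transcendental.

\section{Trees of rational maps}\label{tree_sec}

Let $f$ be a generic map of the form~(\ref{nf}) over an algebraically closed field with a valuation $v$ that is trivial on $K$. The configuration $(a_i)$ reduces to a point of $\overline M_{0,n+1}$, that is, to a stable tree of spheres $\mcT$. Each vertex $u$ of $\mcT$ has a coordinate $z_u$ in which the $a_i$ reduce to $n_u+1\ge3$ distinct points. We call these the \emph{special points} of $u$. They divide $\{0,\dots,n\}$ into $n_u+1$ \emph{blocks}. If $\mcT$ has $V$ vertices, then
\begin{equation}\label{degsum}
\sum_u n_u=n-1+V .
\end{equation}
Any point has non-special reduction at no more than one vertex. We call $\mcT$ \emph{trivalent} if all $n_u=2$; it then has $n-1$ vertices and $n-2$ edges.

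By~(\ref{nf}), the reduction of $f$ in the coordinate $z_u$ is a map $f_u$ of degree $n_u$. Its fixed points are the special points, and their indices are the sums $\iota_I$ over the blocks. Their multipliers are thus neither zero nor roots of unity. The numerator and the denominator of~(\ref{nf}) acquire common zeros only at special points. Hence, near any other point, $f$ is a power series with integral coefficients that reduces to $f_u$.

An orbit of $f$ is \emph{carried by $u$} if all its points have non-special reduction at $u$. The multiplier of such an orbit is integral. The map $f_u^{\circ m}$ has $n_u^m-n_u$ non-special fixed points, counted with multiplicity. By Weierstrass preparation, equally many fixed points of $f^{\circ m}$ lie above them. M\"obius inversion shows that
\begin{equation}\label{carried}
\text{$u$ carries exactly $r_{n_u}(m)$ orbits of each period $m\ge2$.}
\end{equation}

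Near a generic point of a stratum we can describe all orbits. Fix a tree $\mcT$. Choose cross-ratios $y=(y_j)$ and $t=(t_e)$, where $e$ runs over the edges, that are local coordinates on $\overline M_{0,n+1}$ along the stratum of $\mcT$. Here $y$ are coordinates on the stratum, and $t_e=0$ is the boundary divisor of $e$. Let $\kappa$ be the algebraic closure of $K(y)$, and let $A=\kappa[[t]]$, with maximal ideal $\fp$. Formula~(\ref{nf}) defines a generic map $f$ over the fraction field of $A$, which we call the \emph{model} of $\mcT$. Its vertex maps $f_u$ are generic as well.

\begin{definition}
An \emph{itinerary} of length $m$ is a sequence $(u_j,b_j)_{j\in\bbZ/m}$, where $b_j$ is a non-special point on the sphere $u_j$, such that:

(i) if $u_{j+1}=u_j$, then $f_{u_j}(b_j)=b_{j+1}$;

(ii) if $u_{j+1}\ne u_j$, then $f_{u_j}(b_j)$ is the special point of $u_j$ that faces $u_{j+1}$.
\end{definition}

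\begin{lemma}\label{model_lemma}
For $m\ge2$, reduction is a bijection between the orbits of period $m$ of the model and the itineraries of minimal period $m$, taken up to shift. If the closed walk through $u_0,\dots,u_{m-1}$ crosses the edge $e$ exactly $2N_e$ times, then the corresponding multiplier lies in $A^\times\prod_e t_e^{-2N_e}$.
\end{lemma}
\begin{proof}
To each step $(u,b)\to(u',b')$ of an itinerary we attach an inverse branch of $f$. In local coordinates centered at $b'$ and $b$, it will be a power series over $A$ with constant term in $\fp$. The point $b$ is preperiodic for $f_u$, hence not critical, so $f$ has a local inverse $\phi$ with values near $b$ in the coordinate $z_u$. If $u=u'$, the branch is $\phi$, and its derivative is a unit.

Suppose that $u\ne u'$, and let $t_{uu'}$ be the product of the $t_e$ along the path from $u$ to $u'$. Change $z_u$ and $z_{u'}$ by elements of $\mathrm{PGL}_2(A)$ so that the special points facing each other are at $0$, the points $\infty$ are special, and $z_uz_{u'}=t_{uu'}$. This is possible because a cross-ratio that vanishes on the stratum is a monomial in $t$ times a unit. The branch is then $\phi(t_{uu'}/z_{u'})$, and its derivative is $t_{uu'}$ times a unit.

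Let $H$ be the composition of the $m$ branches. Modulo $\fp$, either $H$ is constant, or it is the local inverse of $f_u^{\circ m}$ at a non-multiple periodic point. By Hensel's lemma $H$ has a unique fixed point in $\fp$. This is a non-fixed periodic point of $f$ with the given itinerary and with a multiplier of the stated form.

It remains to check that there are $n^m-n$ itineraries of length $m$, since this is the number of non-fixed solutions of $f^{\circ m}(z)=z$. Put $M_{uu'}=n_u-1+\delta_{uu'}$. Choosing the $b_j$ backwards, we see that a nonconstant sequence $(u_j)$ has $\prod_jM_{u_ju_{j+1}}$ itineraries. The constant sequence at $u$ has $n_u^m-n_u$. By~(\ref{degsum}), the matrix $M$ has eigenvalues $n,1,\dots,1$. The total is therefore
$$
\operatorname{tr}M^m-\sum_un_u=n^m+V-1-(n-1+V)=n^m-n.\qedhere
$$
\end{proof}

For an edge $e$ with ends $u,u'$, an orbit with vertex sequence $(u,\dots,u,u')$ will be called an \emph{edge orbit} of $e$. Edge orbits exist for every period $m\ge2$, and their multipliers lie in $A^\times t_e^{-2}$. Taking $\mcT$ trivalent and using $r_2(m)\ge1$, we obtain
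\begin{equation}\label{count}
r_n(m)\ge(n-1)\,r_2(m)+n-2\ge n-1\qquad(m\ge2).
\end{equation}

\section{The case of $2n-2$ periodic orbits}\label{local_sec}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\mcT$ be the chain $u_1,\dots,u_{n-1}$ in which $u_j$ holds the fixed point $a_j$, and the two ends also hold $a_0$ and $a_n$ respectively. Put $S_j=\iota_0+\dots+\iota_j$. In the model of $\mcT$, the quadratic map $f_{u_j}$ has indices $S_{j-1}$, $\iota_j$ and $1-S_j$. We will choose orbits of the prescribed periods whose multipliers have algebraically independent leading terms in $K[t^{\pm1}]$.

Consider the multiplier of $a_j$, or of any non-fixed orbit of $f_{u_j}$. By the quadratic case it is transcendental over $\bbQ(S_{j-1})$, while it is algebraic over $\bbQ(S_{j-1},\iota_j)$. Hence
\begin{equation}\label{chain}
\text{it is algebraic over $\bbQ(\iota_0,\dots,\iota_j)$, but not over $\bbQ(\iota_0,\dots,\iota_{j-1})$.}
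\end{equation}

\underline{Case 1}: Some entry of $\bfm$ differs from $2$. Set such an entry aside, choosing it equal to $1$ if possible. At least $n-2$ of the other entries exceed $1$. Realize $n-2$ of them by edge orbits, one for each edge. Of the remaining $n$ entries, realize two at $u_1$, including the one set aside, and one at each of $u_2,\dots,u_{n-1}$. A period $1$ at $u_j$ is realized by $a_j$, and a second period $1$ at $u_1$ by $a_0$. By the quadratic case and~(\ref{chain}), these $n$ multipliers have independent reductions in $K$. The other leading terms have the form $c_et_e^{-2}$ with $c_e\in K^\times$. So all leading terms are independent.

\underline{Case 2}: All entries equal $2$. Then $n\ge4$, because $r_3(2)=3$. Take the orbit carried by each vertex, the edge orbit of each edge, and the orbit with vertex sequence $(u_1,u_3)$. Write $\lambda_{ij}$ for the multiplier of the orbit with vertex sequence $(u_i,u_j)$. Normalize $z=z_{u_2}$ so that
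$$
f_{u_2}(z)=\frac{z(z+\mu)}{\nu z+1},
$$
with $0$ facing $u_1$ and $\infty$ facing $u_3$.

By the proof of Lemma~\ref{model_lemma}, the inverse branch from $u_2$ or $u_3$ into $u_1$ has derivative $\varepsilon_1z^{-2}$ in the coordinate $z$, to leading order, where $\varepsilon_1$ does not depend on $z$. In the coordinate $\zeta=1/z$, the branch into $u_3$ likewise has derivative $\varepsilon_3\zeta^{-2}$. The orbit $(u_1,u_2)$ passes near $z=-\mu$, where $f_{u_2}'=-\mu/(1-\mu\nu)$. Hence
$$
\lambda_{12}\sim\frac{-\mu^3}{(1-\mu\nu)\varepsilon_1},\qquad
\lambda_{23}\sim\frac{-\nu^3}{(1-\mu\nu)\varepsilon_3},\qquad
\lambda_{13}\sim\frac1{\varepsilon_1\varepsilon_3},
$$
and $\lambda_{12}\lambda_{23}/\lambda_{13}$ reduces to $(\mu\nu)^3/(1-\mu\nu)^2$. The period $2$ multiplier of $f_{u_2}$ is
$$
2(\mu+\nu)+\mu\nu+\frac{4-(\mu+\nu)^2}{1-\mu\nu}
$$
(see~\cite{Milnor_M2}). So $\mu$ and $\nu$, and hence $S_1$ and $\iota_2$, are algebraic over the field generated by the leading terms. The orbit carried by $u_1$ then gives $\iota_0$, by the quadratic case. The remaining indices follow from~(\ref{chain}), and the $t_e$ from the edge orbits. Again the leading terms are independent.

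Now give the $t_e$ positive valuations that are linearly independent over $\bbQ$, and let $\Gamma$ be the group they generate. In a nonzero polynomial in the chosen multipliers, the leading terms of the monomials of least valuation cannot cancel. So the multipliers are algebraically independent. By Lemma~\ref{model_lemma}, the field $F$ that they generate over $\Qb$ has its value group inside $2\Gamma$.

Let $F_1$ be the field generated over $\Qb$ by the class of $f$. Adjoining the indices to $F_1$ gives $\Qb(\iota,t)$. This extension is unramified, since the indices are the roots of a polynomial over $F_1$ and have distinct reductions. So $F_1$ has value group $\Gamma$, and
$$
[FF_1:F]\ge[\Gamma:2\Gamma]=2^{n-2}.
$$
The conjugates of the class of $f$ over $F$ all occur in the same fiber of $\Lambda_\bfm$.
\end{proof}

Together with the quadratic case, this gives the following statement, which we use repeatedly.

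\begin{corollary}\label{indep}
For a generic map of degree $n\ge2$, the multipliers of at most $2n-2$ distinct orbits, at most $n$ of which are fixed points, are algebraically independent over $\bbQ$. In particular, distinct orbits have distinct multipliers.
\end{corollary}

\section{From one fixed point to all fixed points}\label{fix_sec}

\begin{proposition}\label{fix_prop}
Let $f$ and $g$ be generic maps of degree $n$ with at least $2n-1$ matched orbits, one of which is a fixed point. Then all fixed points are matched.
\end{proposition}

We need the following special case of a theorem of Cui and Tan. Recall that an attracting fixed point with multiplier $x\ne0$ has a quotient torus $\bbC^*/x^{\bbZ}$, given by its linearizing coordinate.

\begin{theorem}[{\cite[Theorem~1.7]{CT}}]\label{CT_thm}
Let $f\in\Rat_n$ be hyperbolic. In the quotient torus of an attracting fixed point, take an annulus that is bounded by disjoint simple closed curves, avoids the critical orbits, and has a core curve that lifts to arcs. Let $\mathcal A$ be its full preimage in the basin. Assume that no union of finitely many closures of components of $\mathcal A$ separates the Julia set. Then the quasiconformal deformations of $f$ with Beltrami coefficient supported in $\mathcal A$ form a relatively compact subset of $M_n$.
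\end{theorem}

\begin{lemma}\label{pinch_lemma}
Let $f_s$, for small $s>0$, be a family in $\Rat_n$ that depends algebraically on $s$. Suppose that $f_s$ has a fixed point $\alpha$ with multiplier $1-s$, and $2n-3$ other orbits whose multipliers are constant, algebraically independent over $\bbQ$, and lie in the unit disk $\bbD$. Then $f_s$ stays in a compact subset of $M_n$ as $s\to0$.
\end{lemma}
\begin{proof}
Fix a small $s_0$, and put $f=f_{s_0}$ and $x=1-s_0$. Each of the $2n-2$ attracting orbits attracts a critical point with infinite orbit. So each attracts exactly one, and $f$ is hyperbolic. Normalize the linearizing coordinate $\zeta$ of $\alpha$ to be negative on the critical orbit, and let $\mathcal A=\{|\arg\zeta|<\pi/4\}$.

The local inverse of $\zeta$ at $\alpha$ extends univalently over this sector. Its image $U$ satisfies $f(U)=U$. By hyperbolicity, $\overline U$ is a closed Jordan disk joining $\alpha$ to a repelling fixed point. It contains no critical value of any iterate of $f$. Hence each $f^{-j}(\overline U)$ is a disjoint union of closed Jordan disks, and does not separate the sphere. The sets $f^{-j}(U)$ increase to $\mathcal A$, so Theorem~\ref{CT_thm} applies.

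Stretch the angle of the sector so that the total angle at $\alpha$ becomes $2\pi/\theta$, where $0<\theta\le1$. This gives a continuous path of deformations supported in $\mathcal A$. Along it, $\alpha$ has multiplier $x^\theta$ and the other $2n-3$ multipliers do not change. Prescribing those $2n-3$ multipliers defines an algebraic curve of marked maps, and on this curve $\lambda_\alpha$ is an unramified covering over a small punctured disk around $1$. If $s_0$ is small enough, uniqueness of path lifting shows that our path is the family $f_s$, $0<s\le s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fix_prop}]
Let $B$ be the set of matched fixed points. By the index formula, it suffices to rule out $|B|\le n-1$. In that case choose $\alpha\in B$. Choose a set $T$ of $2n-3$ matched orbits that contains $B\setminus\{\alpha\}$ but not $\alpha$, and a further matched orbit $C$, which is then not a fixed point. Write $\lambda_T$ for the vector of multipliers of $T$.

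By Corollary~\ref{indep}, both $(\lambda_T,\lambda_\alpha)$ and $(\lambda_T,\lambda_C)$ are transcendence bases of $\Omega_f=\Omega_g$. Embed this field in the field of Puiseux series algebraic over $\bbC(s)$, so that $\lambda_\alpha=1-s$ and $\lambda_T=\omega$, where $\omega\in\bbD^{2n-3}$ has algebraically independent coordinates. Then $f$ and $g$ become families as in Lemma~\ref{pinch_lemma}. The series $\lambda_C$ is not constant, since $\lambda_\alpha$ is algebraic over $\bbQ(\lambda_T,\lambda_C)$.

Along a sequence $s\to0$, suitable conjugates of $f_s$ converge to a map $f_0\in\Rat_n$. It has $2n-3$ attracting orbits and a fixed point of multiplier $1$. By counting critical points, this fixed point has exactly one petal, and $f_0$ has no other parabolic orbit. Thus $\alpha$ collides with exactly one other fixed point $\beta$, which along a subsequence we may assume to be always the same one. The orbit $C$ and the orbits of $T$ tend to non-multiple orbits. In particular, $\beta\notin B$.

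In a neighborhood of $f_0$ in $\Rat_n$, let $\lambda_\pm$ be the multipliers of the two fixed points near the parabolic one, and put $\delta=(\lambda_+-\lambda_-)^2$. This holomorphic function is a unit times the discriminant of the two fixed points, so $d\delta\neq0$. The critical values of $\lambda_T$ on the smooth hypersurface $\delta=0$ lie in a proper subvariety defined over $\Qb$, which cannot contain $\omega$. So $(\delta,\lambda_T)$ is a submersion at $f_0$. Its fibers have dimension $3$, and are therefore the local conjugacy classes. It follows that on the set $\lambda_T=\omega$ we have
$$
\lambda_\pm=P(\delta)\pm\tfrac12\sqrt\delta,\qquad\lambda_C=Q(\delta),
$$
with $P$ and $Q$ holomorphic and $P(0)=1$. Hence $x=\lambda_\alpha$ is a local coordinate on the $\sqrt\delta$-line, and
$$
\lambda_C=Y(x),\qquad\lambda_\beta=\tau(x),\qquad Y\circ\tau=Y,
$$
where $Y$ is holomorphic at $1$ and $\tau\ne\mathrm{id}$ is a holomorphic involution fixing $1$. These identities hold along a sequence $s\to0$, and hence as identities of Puiseux series.

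The same argument applied to $g$ gives the same germ $Y$, an involution $\tau'$, and a fixed point of $g$ with multiplier $\tau'(x)$. A nonconstant germ has the form $Y(1)+\zeta^N$ in some local coordinate $\zeta$, so the only nontrivial involution that can preserve it is $\zeta\mapsto-\zeta$. Hence $\tau=\tau'$ and $\beta$ is matched, a contradiction.
\end{proof}

\begin{remark}\label{sat_rem}
Suppose that $\alpha$ is replaced by an orbit of period $m>1$. As its multiplier tends to $1$, it may collide with another orbit of period $m$ for $f$, but collapse onto an orbit of lower period for $g$. We do not know how to exclude this.
\end{remark}

\section{The case of a full period}\label{full_sec}

In the rest of the paper, $f$ and $g$ have labelled fixed points with the same indices $\iota$. We write $f=g$ if they define the same point of $M_{0,n+1}$.

\begin{proposition}\label{full_prop}
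Let $f$ and $g$ be generic maps of degree $n$ with the same indices. If all orbits of some period $m\ge2$ are matched, then $f=g$.
\end{proposition}
\begin{proof}
The space $M_{0,3}$ is a point, so assume $n\ge3$. By~(\ref{count}) and Corollary~\ref{indep}, $\Omega_f=\Omega_g$. Fix a trivalent tree $\mcT$, and let $t_e$ be the corresponding coordinates of $f$. Choose a valuation $v$ on $\Omega_f$, trivial on $K$, for which the numbers $\ell_e=v(t_e)$ are positive and linearly independent over $\bbQ$. The completion of $\Omega_f$ contains $A=K[[t]]$, and $f$ is the model of $\mcT$. All orbits in this proof have period $m$.

\underline{Step 1}: The tree $\mcT'$ of $g$ equals $\mcT$. By Lemma~\ref{model_lemma}, exactly $(n-1)r_2(m)$ multipliers of $f$ are integral. By~(\ref{carried}), at least $\sum r_{n_w}(m)$ multipliers of $g$ are integral, where $w$ runs over the vertices of $\mcT'$. By~(\ref{count}) and~(\ref{degsum}), this sum exceeds $(n-1)r_2(m)$ unless $\mcT'$ is trivalent. So $\mcT'$ is trivalent, and $g$ is obtained from its model by substituting some elements $t_e'$ of positive valuation. Lemma~\ref{model_lemma} therefore describes the orbits of $g$ as well.

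An orbit of $f$ carried by $u$ is thus matched with an orbit of $g$ carried by some vertex $w$. The reduced multiplier is algebraic both over the indices of $f_u$ and over those of $g_w$. Indices are linear forms in $\iota$, so it is algebraic over the sums $\iota_J$ for which $J$ is a union of blocks at both vertices. If $u$ and $w$ had different blocks, it would be algebraic over a single index of $f_u$, contrary to Corollary~\ref{indep}. So they have the same blocks. The blocks of the vertices determine a tree. Hence $\mcT'=\mcT$, and matched orbits with integral multipliers are carried by the same vertex.

\underline{Step 2}: The case $n=3$. Let $a$ be the cross-ratio of the fixed points. By L\"uroth's theorem, the symmetric functions of the multipliers of period $m$ generate over $K$ a field $K(R(a))$, where $R$ is a nonconstant rational function. Step~1 applies to every solution $a'$ of $R(a')=R(a)$, and shows that $a'$ tends to the same boundary point of $\overline M_{0,4}$ as $a$. So $R$ is totally ramified at all three boundary points. The Riemann--Hurwitz formula gives $3(\deg R-1)\le2\deg R-2$. Hence $\deg R=1$ and $f=g$.

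\underline{Step 3}: The general case. The numbers $-v(\lambda_C)$ generate the free semigroup on the $2\ell_e$. They also generate the same semigroup as the $2v(t_e')$. So $v(t'_{\pi(e)})=\ell_e$ for some permutation $\pi$ of the edges.

Let $x_e^{-2}$ be the multiplier of an edge orbit of $e$. By Lemma~\ref{model_lemma}, $x_e$ is $t_e$ times a unit of $K[[t]]$, and also $t'_{\pi(e)}$ times a unit of $K[[t']]$. Therefore
$$
A=K[[x]]=K[[t']],\qquad t'_{\pi(e)}\in A^\times t_e .
$$
The substitution $t_e\mapsto t_e'$ is thus an automorphism $\sigma$ of $A$. It takes $f$ to $g$, so it permutes the multipliers of period $m$. Some power of $\sigma$ fixes every $x_e^2$, and hence $\sigma$ has finite order.

Fix an edge $e$, and reduce modulo the ideal $J_e$ generated by all $t_{e'}$ with $e'\ne e$. For $f$, the two ends of $e$ merge into one sphere. It supports a generic cubic map $f_e$, whose fixed points have cross-ratio $t_e$. The construction in Lemma~\ref{model_lemma} commutes with this reduction, so the orbits whose itineraries stay at the ends of $e$ become the orbits of $f_e$. By Corollary~\ref{indep}, their multipliers are not constant in $t_e$. The multipliers of orbits carried by other vertices become constants.

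For $g$ the same holds with $\pi(e)$ in place of $e$. Comparing the orbits carried by each vertex gives $\pi(e)=e$. The orbits that become orbits of $f_e$, or of $g_e$, are those with $v(\lambda_C)\in\bbZ\ell_e$ that are not carried by another vertex. So $f_e$ and $g_e$ have the same indices and the same multipliers of period $m$. By Step~2, $t_e'\equiv t_e$ modulo $J_e$.

It follows that $t_e'/t_e\equiv1$ modulo $\fp$ for every $e$, so $\sigma$ is tangent to the identity. An automorphism of finite order with this property is the identity. Hence $f=g$.
\end{proof}

\section{Induction on the degree}\label{induct_sec}

\begin{proposition}\label{induct_prop}
Let $f$ and $g$ be generic maps of degree $n$ with the same indices. If at least $n-1$ non-fixed orbits are matched, then $f=g$.
\end{proposition}

We will degenerate $f$ in a known way. The next lemma forces $g$ to degenerate in the same way.

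\begin{lemma}\label{crit_lemma}
Let $\kappa\supset K$ be a countable algebraically closed field. Let $g$ be a generic map with indices $\iota$, defined over the Puiseux series algebraic over $\kappa(t)$. For each vertex $w$ of its tree, let $\rho_w$ be the transcendence degree over $\bbQ$ of the field generated by the multipliers of $g_w$. Suppose that $p$ non-fixed orbits of $g$, none of them carried by a vertex, have integral multipliers with algebraically independent reductions. Then
$$
p+\sum_w\rho_w\le2n-2 .
$$
\end{lemma}
\begin{proof}
The maps $g_w$ have $\sum(2n_w-2)=2n-2$ critical points in all, and none of them is special. So these are exactly the reductions of the critical points of $g$, with multiplicity. Call a critical point of $g_w$ \emph{captured} if its orbit meets a special point.

Embed $\kappa$ in $\bbC$ so that $\rho_w$ independent multipliers of $g_w$ lie in $\bbD$. Each of the corresponding orbits attracts a critical point with infinite orbit. So at least $\rho_w$ critical points of $g_w$ are not captured. It remains to find $p$ captured critical points, counted with multiplicity.

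Now embed $\kappa$ in $\bbC$ so that the $p$ given reductions lie in $\bbD$. Then $g$ becomes a family $g_t$ of complex maps. Let $C$ be one of the $p$ orbits, of period $m$ and multiplier $\lambda_t\to\lambda_0\in\bbD\setminus\{0\}$. Let $\psi_t\colon\bbD\to\hat\bbC$ parameterize the maximal linearization disk of $g_t^{\circ m}$ at a point of $C$. The boundary of this disk contains a critical point of $g_t^{\circ m}$ \cite[Lemma~8.5]{Milnor}. Hence there are a critical point $c_t$ of $g_t$ and an integer $j\le m$ with
$$
g_t^{\circ j}(c_t)=\psi_t(\zeta_t),\qquad|\zeta_t|=|\lambda_t|.
$$
Along a sequence $t\to0$ we may assume that $j$ is constant, and that $c_t$ tends, in some coordinate $z_w$, to a critical point $c$ of $g_w$.

Since $w$ does not carry $C$, there is an $i<m$ such that $g_t^{\circ i}(\psi_t(0))$ tends to a special point $q$ of $w$. The maps $g_t^{\circ i}\circ\psi_t$ omit all fixed points of $g_t$. These fixed points have at least three distinct limits, one of which is $q$. By the theorems of Montel and Hurwitz, $g_t^{\circ i}\circ\psi_t\to q$ locally uniformly. So $g_t^{\circ(i+j)}(c_t)\to q$. Since $g_t\to g_w$ away from the special points, $c$ must be captured.

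Different orbits $C$ give different critical points $c_t$, because their basins are disjoint. Passing to a common subsequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{induct_prop}]
The case $n=2$ is trivial. Let $n\ge3$, assume the statement in degree $n-1$, and suppose that $f\ne g$. By Proposition~\ref{full_prop}, every period $m\ge2$ has an unmatched orbit. Choose distinct matched non-fixed orbits $C_1,\dots,C_{n-2},C$. Let $m$ be the period of $C$, and let $C^*$ be an unmatched orbit of period $m$.

If $n=3$, we may take $m\ge3$. Indeed, if two of the three orbits of period $2$ were matched, the index formula for the second iterates would match the third.

Let $\mcT$ be the tree with two vertices, where $u'$ holds $a_0,a_1$ and $u$ holds $a_2,\dots,a_n$. Consider its model over $\kappa[[t]]$. The vertex map $h$ at $u$ is generic of degree $n-1$, with indices $\iota_0+\iota_1,\iota_2,\dots,\iota_n$. By~(\ref{count}), $h$ has distinct orbits $O_1,\dots,O_{n-2}$ with the periods of $C_1,\dots,C_{n-2}$. Let $\xi_1,\dots,\xi_{n-2}$ be their multipliers, and put
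$$
\kappa_0=\Qb(\iota,y,\xi_1,\dots,\xi_{n-2}).
$$
The group $\mathrm{Aut}(\kappa/\kappa_0)$ acts on Puiseux series through their coefficients, and it fixes the model.

\underline{Step 1}: Some $\gamma\in\mathrm{Aut}(\kappa/\kappa_0)$ moves an edge orbit $E$ of period $m$. Let $q$ be the special point of $u$ that faces $u'$. If $n\ge4$, let $b\ne q$ be a preimage of $q$ under $h$. If $n=3$, let $b$ be a preimage of the other preimage of $q$. In both cases $b$ occurs in the itinerary of an edge orbit $(u,\dots,u,u')$ of period $m$. It suffices to show that $b\notin\kappa_0$.

Since $\iota_0$ is transcendental over $\Omega_h$, we may drop it from the generators of $\kappa_0$. By Lemma~\ref{transport}, we may identify $h$ with a variable map near $z^{n-1}$, and $q$ with its fixed point near $0$. All orbits of $z^{n-1}$ are non-multiple, so the remaining generators become meromorphic germs on $\Rat_{n-1}$ at this map. If $b\in\kappa_0$, then $b$ is a meromorphic germ. It is also a root of a monic polynomial with holomorphic coefficients, so it is holomorphic. On the family $z^{n-1}+\epsilon z$ it satisfies
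$$
b^{n-2}=-\epsilon\quad(n\ge4),\qquad b^2+\epsilon b=-\epsilon\quad(n=3).
$$
Neither equation has a solution holomorphic at $\epsilon=0$. This proves the claim.

Now use Lemma~\ref{transport} to embed $\Omega_f=\Omega_g$ in the Puiseux series over $\kappa$ as follows. The map $f$ becomes the model, each $C_i$ becomes the orbit that reduces to $O_i$, and
$$
C=E,\qquad C^*=\gamma E .
$$
We will show that $\gamma$ fixes $g$. Then $\gamma$ preserves the set of matched orbits, which is the desired contradiction.

\underline{Step 2}: The map $g$ has the tree $\mcT$, and $g_u=h$. Corollary~\ref{indep}, applied to $h$, gives two facts:

(a) any $n-3$ of the $\xi_i$ are algebraically independent over $K$;

(b) all the $\xi_i$, together with any $n-2$ indices of $h$, are algebraically independent over $\bbQ$.

Let $C_i'$ be the orbit of $g$ matched with $C_i$. Suppose that a vertex $w$ of the tree of $g$ carries $p_w$ of these orbits, and that $p$ of them are not carried by any vertex. By~(a),
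$$
\rho_w\ge n_w+\min(p_w,n-3).
$$
The multiplier of $C$ is not integral, so $g$ does not have good reduction, and its tree has $V\ge2$ vertices. If all $p_w\le n-3$, then Lemma~\ref{crit_lemma} and~(\ref{degsum}) give
$$
2n-2\ge p+\sum_w(n_w+p_w)=(n-2)+(n-1+V),
$$
which is impossible. So a single vertex $w$ carries all the $C_i'$. Then $2n_w-2\ge\rho_w\ge n_w+n-3$. Hence $n_w=n-1$, and $g_w$ is generic. The blocks of $w$ consist of one pair $\{j,j'\}$ and singletons.

We identify this pair using differentials of $\kappa$ over $\Qb$. The map $h$ has only $2n-4$ moduli, so there is a nontrivial relation
$$
\sum_ic_i\,d\xi_i=\sum_{l=0}^n\beta_l\,d\iota_l,\qquad\beta_0=\beta_1 .
$$
By~(a), the relation among the $d\xi_i$ and the $d\iota_l$ is unique, up to scaling and adding a constant to all $\beta_l$. By~(b), the coefficients $\beta_1,\dots,\beta_n$ are pairwise distinct: otherwise, subtracting a repeated value would leave a relation that involves only $n-2$ indices of $h$. But $g_w$ also has only $2n-4$ moduli, so $\beta_j=\beta_{j'}$. Thus $\{j,j'\}=\{0,1\}$.

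The generic maps $g_w$ and $h$ therefore have the same indices. Since $g_w$ has no multiple orbits, each $C_i'$ reduces to an orbit of the same period, with multiplier $\xi_i$. By the induction hypothesis $g_w=h$, and by Corollary~\ref{indep} the orbit $C_i'$ reduces to $O_i$.

\underline{Step 3}: The automorphism $\gamma$ fixes $g$. Put
$$
F=\Qb(\iota,\lambda_{C_1},\dots,\lambda_{C_{n-2}}).
$$
By Corollary~\ref{indep}, $F(y,t)$ is a finite extension of $F$. Each element of $\mathrm{Aut}(\kappa/\kappa_0)$ fixes $O_i$, and hence $C_i$. So $F(y,t)\subset\kappa_0((t))$. This subfield has residue field $\kappa_0$ and contains $t$, so it is dense. Thus $\kappa_0((t))$ is a finite extension of the completion $\hat F$.

Let $(y',t')$ be the coordinates of $g$. By Step~2, $y'$ reduces to $y$ and $v(t')>0$. By Hensel's lemma, the substitution $(y,t)\mapsto(y',t')$ extends to a continuous embedding $\theta$ of $\kappa_0((t))$ in the Puiseux series that induces the identity on the residue field. It takes $f$ to $g$, and it takes $C_i$ to the orbit of $g$ that reduces to $O_i$, which is $C_i'$. So $\theta$ fixes $\hat F$. By Hensel's lemma it also fixes the maximal unramified extension $F'$ of $\hat F$ inside $\kappa_0((t))$.

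The extension $\kappa_0((t))/F'$ is totally ramified and has residue characteristic zero, so it is generated by a root of a uniformizer. It is normal, because $F'$ contains all roots of unity. Hence $\theta$ preserves $\kappa_0((t))$. In particular, $y'$ and $t'$ lie in $\kappa_0((t))$ and are fixed by $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $(f,C_1,\dots,C_{2n-1})$ be a generic point of $X_\bfm$. By Corollary~\ref{indep}, its marked multipliers have transcendence degree $2n-2$. So the closure of the image of $\Lambda_\bfm$ is a hypersurface, and every marked map $(g,C_1',\dots,C_{2n-1}')$ with the same multipliers is generic.

By Proposition~\ref{fix_prop}, the fixed points of $f$ and $g$ can be labelled so that their indices agree. At least $n-1$ of the marked orbits are not fixed points, so $f=g$ by Proposition~\ref{induct_prop}. Distinct orbits have distinct multipliers, and hence $C_i=C_i'$ for all $i$. The geometric generic fiber of $\Lambda_\bfm$ over its image is therefore a single point. In characteristic zero this means that $\Lambda_\bfm$ is birational onto its image.
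\end{proof}

\begin{thebibliography}{99}

\bibitem{Arfeux}
M.~Arfeux.
\newblock Dynamics on trees of spheres.
\newblock {\em J. Lond. Math. Soc. (2)}, 95(1):177--202, 2017.

\bibitem{CT}
G.~Cui and L.~Tan.
\newblock Hyperbolic-parabolic deformations of rational maps.
\newblock {\em Sci. China Math.}, 61(12):2157--2220, 2018.
\newblock Numbering as in arXiv:1501.01385.

\bibitem{G15}
I.~Gorbovickis.
\newblock Algebraic independence of multipliers of periodic orbits in the space of rational maps of the Riemann sphere.
\newblock {\em Mosc. Math. J.}, 15(1):73--87, 2015.
\newblock arXiv:1401.4713.

\bibitem{G26}
I.~Gorbovickis.
\newblock Independence of multipliers via degenerations of rational maps.
\newblock arXiv:2609.06200.

\bibitem{Gotou}
R.~Gotou.
\newblock Dynamical systems of correspondences on the projective line II: degrees of multiplier maps.
\newblock arXiv:2309.15404.

\bibitem{Huguin}
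V.~Huguin.
\newblock Moduli spaces of polynomial maps and multipliers at small cycles.
\newblock arXiv:2412.19335.

\bibitem{JX}
Z.~Ji and J.~Xie.
\newblock The multiplier spectrum morphism is generically injective.
\newblock {\em J. Eur. Math. Soc.}, published online, 2025.
\newblock arXiv:2309.15382.

\bibitem{Kiwi}
J.~Kiwi.
\newblock Rescaling limits of complex rational maps.
\newblock {\em Duke Math. J.}, 164(7):1437--1470, 2015.

\bibitem{McMullen}
C.~McMullen.
\newblock Families of rational maps and iterative root-finding algorithms.
\newblock {\em Ann. of Math. (2)}, 125(3):467--493, 1987.

\bibitem{Milnor_M2}
J.~Milnor.
\newblock Geometry and dynamics of quadratic rational maps.
\newblock {\em Experiment. Math.}, 2(1):37--83, 1993.

\bibitem{Milnor}
J.~Milnor.
\newblock {\em Dynamics in one complex variable}.
\newblock Princeton University Press, third edition, 2006.

\bibitem{Zhang}
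G.-R. Zhang.
\newblock Generic reconstruction of rational maps from multipliers of periods one and two.
\newblock arXiv:2609.07383.

\end{thebibliography}

\end{document}
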